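\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[1D Focusing NLS from a Single Energy Bound]{Attractive Bosons with a Single Energy Bound:\\ A Short Derivation of the 1D Focusing Cubic Nonlinear Schr\"{o}dinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X. Chen and J. Holmer derived the 1D focusing cubic NLS, with or without a quadratic trap, from $N$ bosons with pair interaction $N^{\beta -1}V(N^{\beta }\cdot )$, $0<\beta <1$. Their initial data are only assumed to be asymptotically factorized and of bounded energy per particle. We give a short, elementary proof of their theorem under the same hypotheses. We differentiate the probability that the first $k$ particles all lie in the condensate, and sum over $k$ with weight $1/k$. By orthogonality, the whole sum is controlled by the kinetic energy of one particle. Propagation of chaos, with an explicit rate, then follows from the divergence of the harmonic series.
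\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Bose-Einstein condensate is a state of a cold gas in which nearly all the atoms share one wave function. Condensates have been available in the laboratory since 1995 \cite{Anderson,Davis}. In a trap elongated enough to be effectively one dimensional, a condensate survives a switch from repulsive to attractive interaction and forms solitons \cite{Khaykovich,Strecker}. The corresponding mathematical problem is to derive the 1D focusing cubic nonlinear Schr\"{o}dinger equation (NLS) from the $N$-body dynamics.

Let $V$ be a real, even Schwartz function on $\R$, let $\omega \in \R$, and put
\begin{equation*}
h=-\tfrac{1}{2}\partial _{x}^{2}+\tfrac{1}{2}\omega ^{2}x^{2},\qquad V_{N}(x)=N^{\beta }V(N^{\beta }x),\qquad b_{0}=-\int_{\R}V(x)\,dx.
\end{equation*}
The state of $N$ bosons is a permutation symmetric function $\psi _{N}(t)\in L^{2}(\R^{N})$ which solves\footnote{Thus $\psi _{N}(t)=e^{-itH_{N}}\psi _{N}(0)$. The evolution is denoted $e^{itH_{N}}$ in \cite{CH}, but the equation there is also \eqref{eq:Nbody}.}
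\begin{equation}
i\partial _{t}\psi _{N}=H_{N}\psi _{N},\qquad H_{N}=\sum_{j=1}^{N}h_{j}+\frac{1}{N}\sum_{1\leqslant i<j\leqslant N}V_{N}(x_{i}-x_{j}).  \label{eq:Nbody}
\end{equation}
Its marginal densities are the partial traces $\gamma _{N}^{(k)}=\Tr_{k+1,\dots ,N}|\psi _{N}\rangle \langle \psi _{N}|$. Condensation means that $\gamma _{N}^{(k)}$ is close to $|\phi \rangle \langle \phi |^{\otimes k}$, and the expected equation for $\phi $ is
\begin{equation}
i\partial _{t}\phi =h\phi -b_{0}|\phi |^{2}\phi ,\qquad \phi (0)=\phi _{0}.  \label{eq:NLS}
\end{equation}

Write $\Sigma =\{f\in H^{1}(\R):\omega xf\in L^{2}(\R)\}$. For every $\phi _{0}\in \Sigma $ and $b_{0}\in \R$, the Duhamel form of \eqref{eq:NLS} has a unique solution $\phi \in C(\R;\Sigma )$, and this solution conserves $\Vert \phi \Vert _{L^{2}}$ and
\begin{equation*}
\mathcal{E}(\phi )=\langle \phi ,h\phi \rangle -\frac{b_{0}}{2}\int_{\R}|\phi |^{4}dx.
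\end{equation*}
See \cite[Corollary 6.1.2 and \S 9.2]{Cazenave}. This classical fact, which is needed even to state the theorem, is the only result that our proof quotes. The theorem is due to X. Chen and J. Holmer \cite[Theorem 1.1]{CH}.

\begin{theorem}[Main Theorem]
\label{thm:main}Let $\int V\leqslant 0$, so that $b_{0}=|\int V|$. Let $\beta \in (0,1)$ and $\omega \in \R$, with $\omega =0$ allowed. Consider $\phi _{0}\in \Sigma $ and symmetric initial data such that

(a) $\Vert \psi _{N}(0)\Vert _{L^{2}}=1$,

(b) $\Tr\big|\gamma _{N}^{(1)}(0)-|\phi _{0}\rangle \langle \phi _{0}|\big|\rightarrow 0$ as $N\rightarrow \infty $,

(c) $\sup_{N}\langle \psi _{N}(0),h_{1}\psi _{N}(0)\rangle <\infty $.

\noindent Then the solutions of \eqref{eq:Nbody} and \eqref{eq:NLS} satisfy, for every $t\in \R$ and $k\geqslant 1$,
\begin{equation*}
\lim_{N\rightarrow \infty }\Tr\left\vert \gamma _{N}^{(k)}(t)-|\phi (t)\rangle \langle \phi (t)|^{\otimes k}\right\vert =0.
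\end{equation*}
\end{theorem}

We prove it in the following quantitative form, in which the sign of $\int V$ plays no role.

\begin{theorem}[Main Theorem, quantitative form]
\label{thm:rate}Let $\beta \in (0,1)$, $\omega \in \R$ and $N\geqslant 4$. Let $\psi _{N}(0)$ be symmetric, and suppose that
\begin{equation*}
\Vert \psi _{N}(0)\Vert _{L^{2}}=\Vert \phi _{0}\Vert _{L^{2}}=1,\qquad \langle \psi _{N}(0),h_{1}\psi _{N}(0)\rangle \leqslant M,\qquad \langle \phi _{0},h\phi _{0}\rangle \leqslant M,
\end{equation*}
\begin{equation*}
\varepsilon _{N}:=\Tr\left\vert \gamma _{N}^{(1)}(0)-|\phi _{0}\rangle \langle \phi _{0}|\right\vert +N^{-\beta /2}+N^{\beta -1}<1.
\end{equation*}
Then, for all $t\in \R$ and $1\leqslant k\leqslant N$,
\begin{equation*}
\Tr\left\vert \gamma _{N}^{(k)}(t)-|\phi (t)\rangle \langle \phi (t)|^{\otimes k}\right\vert \leqslant 2\left( \frac{k(1+C|t|)}{\log (1/\varepsilon _{N})}\right) ^{1/2},
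\end{equation*}
where $C$ depends only on $V$ and $M$.
\end{theorem}

Theorem \ref{thm:main} follows at once. So does its variant \cite[Theorem 1.2]{CH}, which assumes bounds on all moments of $H_{N}$ in place of (c). See Appendix \ref{app:deduce}.

The proof in \cite{CH} belongs to the BBGKY approach of Spohn \cite{Spohn}, of Erd\H{o}s, Schlein, and Yau \cite{ESY}, and, in 1D, of Adami, Golse, and Teta \cite{AGT}. It combines a spectral cutoff of the data, energy estimates for every power of $H_{N}$, the lens transform, a compactness argument, and uniqueness for the limiting hierarchy. The uniqueness rests on a collapsing estimate and on the board game of Klainerman and Machedon \cite{KM}. T. Chen, Hainzl, Pavlovi\'{c}, and Seiringer \cite{CHPS} and Hong, Taliaferro, and Xie \cite{HTX} treat this last step by the quantum de Finetti theorem. For interactions that are not rescaled with $N$, including the delta interaction in a trap, Liard \cite{Liard} needs only bounded energy per particle; see also Rouffort \cite{Rouffort}. That route passes through Wigner measures and uniqueness for a Liouville equation in infinite dimensions.

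The known direct arguments give power rates, but they ask more of the data. Nam and Napi\'{o}rkowski \cite{NN} prove a norm approximation for all $\beta >0$, when the condensate is in $H^{3}$ and the excitations have bounded total number and kinetic energy. Rosenzweig \cite{Rosenzweig} treats the delta interaction and its regularizations by the counting method of Pickl \cite{PicklSimple} and Knowles and Pickl \cite{KP}. He assumes that $\phi _{0}\in H^{2}$ and that the energy per particle tends to $\mathcal{E}(\phi _{0})$, or else that the data are specially prepared. Pickl \cite{PicklNoSign} handles interactions of either sign in 3D for small $\beta $, assuming that the initial depletion decays like a power of $N$.

Hypotheses (a)--(c) supply neither a rate nor convergence of the energy. For example, they hold for the $N$th tensor power of the normalization of $\phi _{0}+n^{-1}e^{inx}\chi $, where $\chi $ is a bump function and $n=n(N)\rightarrow \infty $ arbitrarily slowly. The kinetic energy outside the condensate is then bounded but not small. This is the obstacle for the counting method, in which that energy enters the Gronwall inequality as a source term.

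We get around it as follows. Let
\begin{equation*}
F_{k}=1-\langle \phi ^{\otimes k},\gamma _{N}^{(k)}\phi ^{\otimes k}\rangle .
\end{equation*}
Up to a small error, $|F_{k}^{\prime }|/k$ is controlled by the $H^{1}$ energy of particle $N$ on the event that particle $k$ is the \emph{first} one outside the condensate. These events are disjoint as $k$ varies. Hence $\sum_{k\leqslant K}F_{k}/k$ grows at a speed that does not depend on $K$. Since this sum is at least $F_{1}\log K$, the depletion $F_{1}$ must stay small.

The argument takes place at fixed $N$, and its only a priori estimate is conservation of energy. It uses no higher energy estimates, limiting hierarchy, compactness, dispersive estimates, or regularization of the data. It also does without the weighted counting operators of \cite{KP,PicklNoSign,Rosenzweig}.

Several ingredients are borrowed, and we reprove each of them. The projections $p_{j},q_{j}$, the splitting into three terms in \S \ref{sec:diff}, and the averaging over particles in \S \ref{sec:III} come from \cite{PicklSimple,PicklNoSign,KP}. The quantities $F_{k}$ and the bounds of Lemma \ref{lem:F} appear, up to a constant, in \cite[\S 2]{KP}. The energy estimate of \S \ref{sec:energy} is essentially the first order case of the one in \cite{CH}. The closest earlier argument is \cite{PicklNoSign}, which cuts off the count of excited particles at one scale; $F_{k}$ acts as such a cutoff at scale $N/k$. Differential inequalities indexed by the size of the marginal were used for classical diffusions by Lacker \cite{Lacker}. Turning a bounded quantity into a logarithmic stability estimate is familiar from the work of Crippa and De Lellis \cite{CDL} on flows of Sobolev vector fields. What we add is the inequality of Theorem \ref{thm:diff} and its summation by orthogonality.

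\subsection{Organization of the Paper}

In \S \ref{sec:proj} we set up the projections and record two elementary lemmas. In \S \ref{sec:main} we prove Theorem \ref{thm:rate} from an energy estimate and a differential inequality. These are established in \S \ref{sec:energy} and \S \ref{sec:diff}. Appendix \ref{app:derivative} justifies differentiating $F_{k}$, and Appendix \ref{app:deduce} deduces Theorem \ref{thm:main}.

\section{Projections onto the Condensate\label{sec:proj}}

Until the end of Appendix \ref{app:derivative} we work under the hypotheses of Theorem \ref{thm:rate}.

\begin{notation}
We abbreviate $\psi =\psi _{N}(t)$ and $\phi =\phi (t)$; both are unit vectors. Norms without a subscript are $L^{2}$ norms, inner products are linear in the second entry, and energies are understood as quadratic forms. Constants $C$ depend only on $V$ and $M$. We set
\begin{equation*}
L_{j}=(1-\partial _{x_{j}}^{2})^{\frac{1}{2}},\quad V_{ij}=V_{N}(x_{i}-x_{j}),\quad v_{ij}=v_{ji}=|V_{ij}|^{\frac{1}{2}},\quad U_{j}=-b_{0}|\phi (x_{j})|^{2}.
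\end{equation*}
\end{notation}

\begin{definition}
Let $p_{j}$ be the projection $|\phi \rangle \langle \phi |$ acting in the variable $x_{j}$, and let $q_{j}=1-p_{j}$. Put $P_{0}=1$ and, for $1\leqslant k\leqslant N$,
\begin{equation*}
P_{k}=p_{1}\cdots p_{k},\qquad Q_{k}=P_{k-1}q_{k}=P_{k-1}-P_{k},\qquad F_{k}(t)=1-\Vert P_{k}\psi \Vert ^{2}.
\end{equation*}
\end{definition}

The projections $P_{k}$ decrease, so the projections $Q_{k}$ are mutually orthogonal.

\begin{lemma}
\label{lem:F}We have $F_{1}\leqslant F_{k}\leqslant kF_{1}$ and
\begin{equation*}
F_{k}\leqslant \Tr\left\vert \gamma _{N}^{(k)}-|\phi \rangle \langle \phi |^{\otimes k}\right\vert \leqslant 2\sqrt{F_{k}}.
\end{equation*}
\end{lemma}

\begin{proof}
The first claim holds because $F_{k}=\sum_{j\leqslant k}\Vert Q_{j}\psi \Vert ^{2}$ and, by symmetry, $\Vert Q_{j}\psi \Vert ^{2}\leqslant \Vert q_{j}\psi \Vert ^{2}=F_{1}$. The lower bound on the trace norm comes from testing with $\phi ^{\otimes k}$.

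The upper bound is trivial if $P_{k}\psi =0$. Otherwise $f=P_{k}\psi /\Vert P_{k}\psi \Vert $ has marginal $|\phi \rangle \langle \phi |^{\otimes k}$ in the first $k$ variables, and
\begin{equation*}
\Tr\big||\psi \rangle \langle \psi |-|f\rangle \langle f|\big|=2\sqrt{1-|\langle f,\psi \rangle |^{2}}=2\sqrt{F_{k}}.
\end{equation*}
A partial trace does not increase the trace norm.
\end{proof}

\begin{lemma}
\label{lem:Sobolev}Let $w\in L^{2}(\R)$, $f\in H^{1}(\R^{N})$, and $i\neq j$. Then
\begin{equation*}
\Vert w(x_{i}-x_{j})f\Vert ^{2}\leqslant \Vert w\Vert ^{2}\Vert f\Vert \Vert \partial _{x_{j}}f\Vert ,\qquad \Vert w(x_{i}-x_{j})p_{j}\Vert _{\mathrm{op}}^{2}\leqslant \Vert w\Vert ^{2}\Vert \partial _{x}\phi \Vert .
\end{equation*}
\end{lemma}

\begin{proof}
For $g\in H^{1}(\R)$,
\begin{equation}
|g(x)|^{2}=\re\left( \int_{-\infty }^{x}\bar{g}g^{\prime }-\int_{x}^{\infty }\bar{g}g^{\prime }\right) \leqslant \Vert g\Vert \Vert g^{\prime }\Vert .  \label{eq:sup}
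\end{equation}
For the first bound, apply \eqref{eq:sup} to $f$ in the variable $x_{j}$ and use Cauchy-Schwarz in the other variables. For the second, apply \eqref{eq:sup} to $\phi $.
\end{proof}

\section{Proof of the Main Theorem (Theorem \protect\ref{thm:rate})\label{sec:main}}

There are four steps. The estimates stated in the first two are proved in \S \ref{sec:energy} and \S \ref{sec:diff}.

\medskip \noindent \textbf{Step I} (Energy estimate). By Theorem \ref{thm:energy}, for all $t$ and $j$,
\begin{equation}
\Vert L_{j}\psi \Vert +\Vert \phi \Vert _{H^{1}}\leqslant C.  \label{eq:apriori}
\end{equation}

\medskip \noindent \textbf{Step II} (Differential inequality). From \eqref{eq:apriori} we obtain the following bound. Its essential feature is that the derivative falls on the last variable $x_{N}$ for every $k$.

\begin{theorem}
\label{thm:diff}For $1\leqslant k\leqslant \sqrt{N}$, the function $F_{k}$ is $C^{1}$ and
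\begin{equation*}
\frac{1}{k}|F_{k}^{\prime }(t)|\leqslant C\left( \Vert Q_{k}L_{N}\psi \Vert ^{2}+N^{-\beta /2}+N^{\beta -1}\right) .
\end{equation*}
\end{theorem}

\noindent \textbf{Step III} (Summation). Let $K=\lfloor 1/\varepsilon _{N}\rfloor $, so that $1\leqslant K\leqslant N^{\beta /2}\leqslant \sqrt{N}$. Since the $Q_{k}$ are mutually orthogonal, Theorem \ref{thm:diff} and \eqref{eq:apriori} give
\begin{equation}
\left\vert \frac{d}{dt}\sum_{k=1}^{K}\frac{F_{k}}{k}\right\vert \leqslant C\left( \Vert L_{N}\psi \Vert ^{2}+K\varepsilon _{N}\right) \leqslant C.  \label{eq:sum}
\end{equation}

\medskip \noindent \textbf{Step IV} (Conclusion). Lemma \ref{lem:F} shows that $F_{1}(t)\leqslant F_{k}(t)$ and $F_{k}(0)/k\leqslant F_{1}(0)\leqslant \varepsilon _{N}$. Moreover, $\sum_{k\leqslant K}1/k\geqslant \log (K+1)\geqslant \log (1/\varepsilon _{N})$. Integrating \eqref{eq:sum}, we find
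\begin{equation*}
F_{1}(t)\log \frac{1}{\varepsilon _{N}}\leqslant \sum_{k=1}^{K}\frac{F_{k}(t)}{k}\leqslant K\varepsilon _{N}+C|t|\leqslant 1+C|t|.
\end{equation*}
By Lemma \ref{lem:F} again, the trace norm in Theorem \ref{thm:rate} is at most $2\sqrt{kF_{1}(t)}$ for every $k\leqslant N$. This proves Theorem \ref{thm:rate}. \qed

\section{The Energy Estimate\label{sec:energy}}

\begin{theorem}
\label{thm:energy}Let $a=\Vert V\Vert _{L^{1}}$. For all $t$ and $j$, both $\Vert \partial _{x_{j}}\psi \Vert ^{2}$ and $\Vert \partial _{x}\phi \Vert ^{2}$ are at most $6M+2a^{2}$.
\end{theorem}

\begin{proof}
As $V_{N}$ is bounded, $H_{N}$ has the same form domain as $\sum_{j}h_{j}$. The evolution preserves this domain and conserves $\langle \psi ,H_{N}\psi \rangle $. By symmetry, Lemma \ref{lem:Sobolev}, and $\Vert V_{N}\Vert _{L^{1}}=a$,
\begin{equation}
\left\vert \frac{\langle \psi ,H_{N}\psi \rangle }{N}-\langle \psi ,h_{1}\psi \rangle \right\vert \leqslant \frac{1}{2}\Vert v_{12}\psi \Vert ^{2}\leqslant \frac{a}{2}\Vert \partial _{x_{1}}\psi \Vert \leqslant \frac{1}{2}\langle \psi ,h_{1}\psi \rangle +\frac{a^{2}}{4}.  \label{eq:energy}
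\end{equation}
We use this at time $t$ and then at time $0$:
\begin{equation*}
\frac{1}{4}\Vert \partial _{x_{1}}\psi \Vert ^{2}\leqslant \frac{1}{2}\langle \psi ,h_{1}\psi \rangle \leqslant \frac{\langle \psi ,H_{N}\psi \rangle }{N}+\frac{a^{2}}{4}\leqslant \frac{3M}{2}+\frac{a^{2}}{2}.
\end{equation*}
By \eqref{eq:sup} and $|b_{0}|\leqslant a$, we also have $|\mathcal{E}(\phi )-\langle \phi ,h\phi \rangle |\leqslant \frac{a}{2}\Vert \partial _{x}\phi \Vert $. The same computation therefore applies to $\phi $.
\end{proof}

\section{Proof of the Differential Inequality (Theorem \protect\ref{thm:diff})\label{sec:diff}}

We have $\Vert V_{N}\Vert _{L^{1}}=a$ and $\Vert V_{N}\Vert ^{2}=N^{\beta }\Vert V\Vert ^{2}$. Hence Lemma \ref{lem:Sobolev}, \eqref{eq:sup}, and \eqref{eq:apriori} yield
\begin{equation}
\Vert v_{ij}f\Vert \leqslant C\Vert L_{j}f\Vert ,\quad \Vert v_{ij}p_{j}\Vert _{\mathrm{op}}\leqslant C,\quad \Vert V_{ij}p_{j}\Vert _{\mathrm{op}}^{2}\leqslant CN^{\beta },\quad \Vert U_{j}\Vert _{\mathrm{op}}\leqslant C.  \label{eq:bounds}
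\end{equation}
Fix $1\leqslant k\leqslant \sqrt{N}$, and note that $k\leqslant N/2$. Set
\begin{equation*}
\eta =P_{k}\psi ,\qquad \xi =Q_{k}\psi .
\end{equation*}
Both vectors have norm at most $1$ and are symmetric in $x_{k+1},\dots ,x_{N}$. Since $Q_{k}$ does not act on $x_{N}$, we have $L_{N}\xi =Q_{k}L_{N}\psi $. Exchanging $x_{j}$ and $x_{k}$ shows that
\begin{equation}
\Vert q_{j}\eta \Vert \leqslant \Vert q_{j}P_{k-1}\psi \Vert =\Vert \xi \Vert \qquad \text{for }j>k.  \label{eq:swap}
\end{equation}

The operator $h$ is common to \eqref{eq:Nbody} and \eqref{eq:NLS}, so it drops out of the derivative of $F_{k}$. By Lemma \ref{lem:derivative},
\begin{equation}
F_{k}^{\prime }=-2\im\Big\langle\eta ,\Big(\frac{1}{N}\sum_{i<j}V_{ij}-\sum_{j\leqslant k}U_{j}\Big)\psi \Big\rangle.  \label{eq:derivative}
\end{equation}
If $k<i<j$, then $V_{ij}$ commutes with $P_{k}$, and $\langle \eta ,V_{ij}\psi \rangle $ is real. Collecting the other terms by symmetry, we get
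\begin{equation*}
-\frac{F_{k}^{\prime }}{2k}=\im\Big\langle\eta ,\Big(W+\frac{k-1}{2N}V_{12}-\frac{k}{N}V_{kN}\Big)\psi \Big\rangle,\qquad W=V_{kN}-U_{k}.
\end{equation*}
For $i\leqslant k$, \eqref{eq:bounds} and \eqref{eq:apriori} give $|\langle \eta ,V_{ij}\psi \rangle |\leqslant \Vert v_{ij}p_{i}\eta \Vert \Vert v_{ij}\psi \Vert \leqslant C$. So the last two terms contribute at most $Ck/N\leqslant CN^{-1/2}$. Next, $W$ commutes with $P_{k-1}$, and $P_{k-1}\psi =\eta +\xi $. Thus $\langle \eta ,W\psi \rangle =\langle \eta ,W\eta \rangle +\langle \eta ,W\xi \rangle $, where the first summand is real. Therefore
\begin{equation}
\frac{1}{k}|F_{k}^{\prime }|\leqslant 2|\langle \eta ,W\xi \rangle |+CN^{-1/2}.  \label{eq:reduced}
\end{equation}
We split according to the state of the last particle:
\begin{equation*}
\langle \eta ,W\xi \rangle =\langle p_{N}\eta ,Wp_{N}\xi \rangle +\langle q_{N}\eta ,W\xi \rangle +\langle p_{N}\eta ,Wq_{N}\xi \rangle =I+II+III.
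\end{equation*}

\subsection{Estimate of $I$}

Here the mean field cancels the interaction. For $g\in H^{1}(\R)$, the bound $|g(x)-g(x^{\prime })|\leqslant |x-x^{\prime }|^{1/2}\Vert g^{\prime }\Vert $ gives
\begin{equation}
|(V_{N}\ast g+b_{0}g)(x)|=\left\vert \int V(y)\left( g(x-N^{-\beta }y)-g(x)\right) dy\right\vert \leqslant CN^{-\beta /2}\Vert g^{\prime }\Vert .  \label{eq:delta}
\end{equation}
Take $g=|\phi |^{2}$. Then $\Vert g^{\prime }\Vert \leqslant 2\Vert \phi \Vert _{L^{\infty }}\Vert \partial _{x}\phi \Vert \leqslant C$ and $p_{N}Wp_{N}=(V_{N}\ast g+b_{0}g)(x_{k})\,p_{N}$. Hence
\begin{equation*}
|I|\leqslant CN^{-\beta /2}.
\end{equation*}

\subsection{Estimate of $II$}

This is the term which costs a derivative. Since $\eta =p_{k}\eta $, \eqref{eq:bounds} and \eqref{eq:swap} give
\begin{equation*}
|II|\leqslant \Vert v_{kN}p_{k}q_{N}\eta \Vert \Vert v_{kN}\xi \Vert +C\Vert q_{N}\eta \Vert \Vert \xi \Vert \leqslant C\Vert \xi \Vert \Vert L_{N}\xi \Vert .
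\end{equation*}

\subsection{Estimate of $III$\label{sec:III}}

As in \cite{PicklNoSign,KP}, we average over the partner of particle $k$. For $j>k$ let $\zeta _{j}=q_{j}V_{kj}p_{j}\eta $. Because $p_{N}U_{k}q_{N}=0$, symmetry in $x_{k+1},\dots ,x_{N}$ yields
\begin{equation*}
III=\langle \zeta _{N},\xi \rangle =\langle \zeta ,\xi \rangle ,\qquad \zeta =\frac{1}{N-k}\sum_{j>k}\zeta _{j}.
\end{equation*}
By \eqref{eq:bounds}, $\Vert \zeta _{j}\Vert ^{2}\leqslant CN^{\beta }$. Now let $i,j>k$ be distinct. Operators acting in different variables commute, so
\begin{equation*}
|\langle \zeta _{i},\zeta _{j}\rangle |=|\langle V_{ki}p_{i}q_{j}\eta ,V_{kj}p_{j}q_{i}\eta \rangle |\leqslant \Vert v_{ki}v_{kj}p_{i}q_{j}\eta \Vert \,\Vert v_{kj}v_{ki}p_{j}q_{i}\eta \Vert .
\end{equation*}
We have $v_{ki}v_{kj}p_{i}q_{j}\eta =(v_{ki}p_{i})(v_{kj}p_{k})q_{j}\eta $, and the same with $i$ and $j$ exchanged. By \eqref{eq:bounds} and \eqref{eq:swap}, each of the two norms is at most $C\Vert \xi \Vert $. As $N-k\geqslant N/2$, it follows that $\Vert \zeta \Vert ^{2}\leqslant C(\Vert \xi \Vert ^{2}+N^{\beta -1})$. Thus
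\begin{equation*}
|III|\leqslant C\left( \Vert \xi \Vert ^{2}+N^{\beta -1}\right) .
\end{equation*}

Insert the three bounds into \eqref{eq:reduced}, and use $\Vert \xi \Vert \leqslant \Vert L_{N}\xi \Vert =\Vert Q_{k}L_{N}\psi \Vert $ and $N^{-1/2}\leqslant N^{-\beta /2}$. This proves Theorem \ref{thm:diff}. \qed

\begin{remark}
The restriction $\beta <1$ can be removed. Let $\beta >2/3$ and $\widetilde{V}(x)=N^{2/3}V(N^{2/3}x)$. The derivation of \eqref{eq:reduced} does not depend on $\beta $. Apply \eqref{eq:delta}, with the exponents $\beta $ and $2/3$, to $g=\bar{\eta}\xi $ as a function of $x_{N}$. By \eqref{eq:sup} and Cauchy-Schwarz in the other variables,
\begin{equation*}
\big|\langle \eta ,(V_{N}-\widetilde{V})(x_{k}-x_{N})\xi \rangle \big|\leqslant CN^{-1/3}\Vert L_{N}\eta \Vert \Vert L_{N}\xi \Vert \leqslant CN^{-1/3}.
\end{equation*}
We may therefore estimate $I$, $II$, and $III$ with $\widetilde{V}$ in place of $V_{N}$. So Theorem \ref{thm:rate} holds for every $\beta >0$, with $\min (\beta ,2/3)$ in place of $\beta $ in the definition of $\varepsilon _{N}$.
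\end{remark}

\appendix

\section{A Basic Differentiation Formula\label{app:derivative}}

\begin{lemma}
\label{lem:derivative}The function $F_{k}$ is $C^{1}$ and satisfies \eqref{eq:derivative}.
\end{lemma}

\begin{proof}
Write $H^{0}=\sum_{j}h_{j}$, $A=H_{N}-H^{0}$, and $B=\sum_{j\leqslant k}U_{j}$. The operator $A$ is bounded, and $|\phi |^{2}\phi \in C(\R;L^{2})$. By Duhamel's formula, $\tilde{\psi}=e^{itH^{0}}\psi $ and $\tilde{\phi}=e^{ith}\phi $ are $C^{1}$ with values in $L^{2}$, and
\begin{equation*}
i\partial _{t}\tilde{\psi}=e^{itH^{0}}A\psi ,\qquad i\partial _{t}\tilde{\phi}=-b_{0}e^{ith}|\phi |^{2}\phi .
\end{equation*}
The operator $\tilde{P}_{k}=e^{itH^{0}}P_{k}e^{-itH^{0}}$ equals $|\tilde{\phi}\rangle \langle \tilde{\phi}|^{\otimes k}\otimes 1$. It is therefore $C^{1}$ in operator norm, with $i\partial _{t}\tilde{P}_{k}=e^{itH^{0}}[B,P_{k}]e^{-itH^{0}}$. The product rule applied to $F_{k}=1-\langle \tilde{\psi},\tilde{P}_{k}\tilde{\psi}\rangle $ gives
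\begin{equation*}
F_{k}^{\prime }=-i\langle \psi ,[A-B,P_{k}]\psi \rangle =-2\im\langle P_{k}\psi ,(A-B)\psi \rangle ,
\end{equation*}
which is \eqref{eq:derivative}.
\end{proof}

\section{Passing from Theorem \protect\ref{thm:rate} to Theorem \protect\ref{thm:main}\label{app:deduce}}

Assume (a)--(c). Taking traces in (b) shows that $\Vert \phi _{0}\Vert =1$. By (c) and $\phi _{0}\in \Sigma $, one value of $M$ serves for all $N$. By (b) and $0<\beta <1$, we have $\varepsilon _{N}\rightarrow 0$. Theorem \ref{thm:rate} then gives Theorem \ref{thm:main}, uniformly on bounded time intervals.

In \cite[Theorem 1.2]{CH}, hypothesis (c) is replaced by $\langle \psi _{N}(0),H_{N}^{m}\psi _{N}(0)\rangle <C_{0}^{m}N^{m}$ for all $m\geqslant 1$. The case $m=1$ and \eqref{eq:energy} imply $\langle \psi _{N}(0),h_{1}\psi _{N}(0)\rangle \leqslant 2C_{0}+a^{2}/2$, which is (c). Hence that version follows as well.

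\end{document}
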